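\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}

\title{A Short Convergence Proof for Iterative Network Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ridesharing platform that sets surge multipliers by origin can account for
destinations through additive price adjustments. Yu and Ma proved that their
\emph{iterative network pricing} mechanism, which revises these adjustments
weekly without a demand model, equalizes the multipliers in the limit and nearly
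maximizes welfare. We give a short, self-contained proof of their theorem. It
rests on one inequality, which uses only the fact that prices and flows move in
opposite directions: the distance between two market-clearing price vectors is
at most a constant times the spread of the change in multipliers. The inequality
replaces the matrix factorizations, the auxiliary convex program and the
coercivity argument of the original proof. It also gives a geometric rate of
convergence, and an error bound whose constant depends only on trip durations.
\end{abstract}

\section{Introduction}

Every trip on a ridesharing platform moves a driver from one place to another,
and drivers are more useful in some places than in others. A surge multiplier
attached to the origin cannot reflect where the driver ends up. \citet{YM}
therefore consider prices of the form
\[
\begin{split}
(\text{price}) = (\text{cost})
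 &+ (\text{duration})\times(\text{multiplier at the origin})\\
 &+ (\text{adjustment at the origin})-(\text{adjustment at the destination}).
\end{split}
\]
The platform chooses the adjustments, and the multipliers then settle at values
that clear the market. Their \emph{iterative network pricing} (INP) mechanism
changes the adjustments each week by a damped Newton step aimed at making the
multipliers equal. Their main result \citep[Theorem~2]{YM} is that it converges
to such an outcome, with an explicit bound on the loss of welfare.

The multipliers depend on the adjustments only implicitly, and their variance
need not be a quasi-convex function of the adjustments. A proof must thus answer
three questions:
\begin{itemize}
\item Do the adjustments determine the multipliers, and do so smoothly?
\item Is the Newton step always defined, and do the iterates stay bounded?
\item Is there an outcome with equal multipliers, and do the iterates approach it?
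\end{itemize}

\subsection{Our Results}

We answer these questions with two short lemmas and a standard estimate for
Newton steps. Beyond compactness and the mean value inequality, the only result
we quote is the implicit function theorem.

\paragraph{Model.}
The economy and the mechanism are those of \citet{YM}. We allow all of their
parameter values and assume no further smoothness of demand.

\paragraph{Main Results.}
Compare two market-clearing outcomes. The difference of their driver flows is
balanced, uses no net supply, and is opposite in sign to the difference of their
prices on every trip. There are only finitely many sign patterns. It follows that
the price difference is bounded by a constant times the spread of the difference
in multipliers (Lemma~\ref{lem:sign}). The same holds for infinitesimal changes
(Lemma~\ref{lem:clear}). The theorem of Yu and Ma then follows directly, with a
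geometric rate that their statement does not include (Theorem~\ref{thm:main}).
Table~\ref{tab:compare} shows which arguments are replaced.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}p{0.25\textwidth}p{0.45\textwidth}p{0.22\textwidth}@{}}
\toprule
Step & \citet{YM} & This paper\\
\midrule
The market clears & Modified demand, continuation along a curve (App.~A.4)
 & Minimize imbalance\\
Multipliers are smooth & Inverse-positive matrices, Schur complement (App.~A.5)
 & Lemma~\ref{lem:sign}(i)\\
Newton step is defined & Block factorization, Cauchy--Schwarz (App.~A.6)
 & Lemma~\ref{lem:sign}(ii)\\
Iterates are bounded & Ordering of locations, flow estimates (App.~A.7)
 & Lemma~\ref{lem:sign}(ii)\\
Target is unique & Auxiliary convex program and its dual (App.~A.7)
 & Lemma~\ref{lem:sign}(ii)\\
Target exists & Strong duality for that program (App.~A.7)
 & By-product of descent\\
Iterates converge & Theorem on gradient-related directions (App.~A.8)
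 & One Taylor estimate\\
\bottomrule
\end{tabular}
\caption{The steps of the two proofs.}\label{tab:compare}
\end{table}

\subsection{Related Work}

Spatial pricing on ridesharing networks is studied by \citet{BCS} with revenue as
the objective. \citet{MFP} and \citet{CFT} show that prices built from the value
of a driver at the two ends of a trip support efficient outcomes. In these papers
the platform knows the demand model.

Two of our ideas come from numerical analysis. Lemma~\ref{lem:sign}(ii) is a form
of the fact that weighted least-squares solutions are bounded uniformly over the
weights \citep{Dikin,Stewart,Todd,BT}; see \citet{ENV} for a survey. Reasoning
through sign patterns also belongs to that literature \citep{Stewart,OLeary}. We
prove the version we need. The line search is that of \citet{Armijo}, and our
estimate for it follows the usual analysis of damped Newton methods, as in
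\citet{KMT} and \citet{MT}.

The closest work is \citet{YM}, to whom the model, the mechanism and the theorem
are due. We know of no proof of the theorem other than theirs.%
\footnote{All numbering and comparisons refer to the arXiv version of November
2023. There is also a version dated October 2024
(\url{https://conference.nber.org/conf_papers/f209688/f209688.pdf}), whose proofs
we have not examined.}
We keep four of their ingredients: the cut argument behind
Lemma~\ref{lem:sign}(i), the use of the implicit function theorem, the descent
identity for the Newton direction, and the weak-duality estimate of welfare, which
we write without a dual program. Our contribution is the observation that a single
statement about signs supplies the structural facts the analysis needs, together
with a direct proof that the market clears.

\section{Preliminaries}

There are $m>0$ units of drivers and a set of locations $\cL=\{1,\dots,n\}$, where
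$n\ge2$. A trip $(i,j)\in\cL^2$, possibly with $i=j$, has a duration $d_{i,j}>0$,
a cost $c_{i,j}\ge0$ and a demand function $q_{i,j}:\R_{\ge0}\to\R_{\ge0}$. Each
$q_{i,j}$ is integrable and continuously differentiable with $q'_{i,j}<0$, so it
is positive and tends to zero. Its inverse $v_{i,j}$ gives the value of the
marginal rider. These data form an \emph{economy}.

A \emph{flow} is a vector $y\in\R^{n^2}$, with entries of any sign. Its net
outflow at location $k$ is $b_k(y)=\sum_j(y_{k,j}-y_{j,k})$, and these numbers sum
to zero. The flow is \emph{balanced} if they all vanish, in which case
\begin{equation}\label{eq:balance}
\sum_{i,j}y_{i,j}(h_i-h_j)=\sum_k h_k\,b_k(y)=0
\qquad\text{for every }h\in\R^n.
\end{equation}
A rider flow $x$ and a driver flow $y$ are \emph{feasible} if $y$ is balanced,
$\sum_{i,j}d_{i,j}y_{i,j}\le m$, and
$0\le x_{i,j}\le\min\{y_{i,j},\,q_{i,j}(0)\}$ on every trip. Their \emph{welfare}
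is
\[
W(x,y)=\sum_{i,j}\Bigl(\int_0^{x_{i,j}}v_{i,j}(s)\,ds-c_{i,j}y_{i,j}\Bigr).
\]

We write $\|\cdot\|$ for the Euclidean norm and $\one$ for the all-ones vector.
For $u\in\R^n$ with mean $\bar u$, let $Pu=u-\bar u\one$. We call $\|Pu\|$ the
\emph{spread} of $u$.

\section{Origin-Based Market Clearing}

This section describes how the multipliers respond to the adjustments. Multipliers
$\pi\in\R^n$ and adjustments $\phi$ determine the prices
\begin{equation}\label{eq:price}
p_{i,j}=c_{i,j}+d_{i,j}\pi_i+\phi_i-\phi_j .
\end{equation}
Only differences of adjustments matter, so we set $\phi_n=0$ and regard $\phi$ as
a point of $\R^{n-1}$. The same convention applies to changes in $\phi$.

\paragraph{Driver Relocation.}
At price $r$, the platform also sends a flow $\tilde q_{i,j}(r)$ of empty cars
from $i$ to $j$. On every trip, this \emph{phantom demand} satisfies:
\begin{enumerate}[label=(\Roman*)]
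\item $\tilde q_{i,j}$ is non-negative, non-increasing and continuously
 differentiable;
\item $d_{i,j}\tilde q_{i,j}(0)>m$;
\item $\tilde q_{i,j}(r)\to0$ as $r\to\infty$.%
\footnote{Yu and Ma list (I) and (II), and use (III) tacitly in proving their
Lemma~2 and Proposition~3. It holds whenever their welfare bound is finite.
Without it the market may never clear, as a constant $\tilde q$ shows. We use it
only to prove that the market clears; see Section~\ref{sec:discussion}.}
\end{enumerate}
Let $e_{i,j}=\sup_{r\ge0}r\,\tilde q_{i,j}(r)$ and
$\hat q_{i,j}=q_{i,j}+\tilde q_{i,j}$. Note that $\hat q_{i,j}>0$ and
$\hat q'_{i,j}<0$.

\begin{definition}[Market clearing]
A pair $(\pi,\phi)$ \emph{clears the market} if the prices \eqref{eq:price} are
non-negative, the driver flow $y_{i,j}=\hat q_{i,j}(p_{i,j})$ is balanced, and
$\sum_{i,j}d_{i,j}y_{i,j}=m$. Its \emph{outcome} is $(x,y,p)$, where
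$x_{i,j}=q_{i,j}(p_{i,j})$.
\end{definition}

The next definition records all that we use about a move between two such pairs.
It does not mention demand.

\begin{definition}[Admissible changes]
A flow $z$ is \emph{neutral} if it is balanced and $\sum_{i,j}d_{i,j}z_{i,j}=0$.
A change $(u,h)\in\R^n\times\R^{n-1}$ of the multipliers and adjustments is
\emph{admissible} if some neutral flow has, on every trip, the same sign ($+$, $-$
or $0$) as the price change
\begin{equation}\label{eq:a}
a_{i,j}=d_{i,j}u_i+h_i-h_j .
\end{equation}
\end{definition}

\begin{example}[Two locations]
Let $n=2$ and let $(u,h)$ be admissible. By balance, $a_{1,2}$ and $a_{2,1}$ have
the same sign, so $h_1$ lies between $-d_{1,2}u_1$ and $d_{2,1}u_2$. If both
multipliers rose, or both fell, then so would all four prices, and no neutral flow
has such signs. Hence $|u_1|+|u_2|=|u_1-u_2|$ and
$|h_1|\le\max\{d_{1,2},d_{2,1}\}\,|u_1-u_2|$.
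\end{example}

The spread of $u$ controls the whole change for any number of locations.

\begin{lemma}[Signs]\label{lem:sign}
There is a constant $K>0$, depending only on the durations, such that every
admissible change $(u,h)$ satisfies:
\begin{enumerate}[label=(\roman*)]
\item if $h=0$, then $u=0$;
\item $\|u\|+\|h\|\le K\|Pu\|$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:sign}. For (i), we look at the flow across a
cut. For (ii), we fix one neutral flow for each sign pattern and take its inner
product with the price change.

\begin{lemma}[The clearing map]\label{lem:clear}
For each $\phi\in\R^{n-1}$ there is exactly one $\pi=\Pi(\phi)$ such that
$(\pi,\phi)$ clears the market. The map $\Pi$ is continuously differentiable, and
its Jacobian $\D\Pi(\phi)$ is determined by the durations and the slopes
$\hat q'_{i,j}$ at the clearing prices. With $F=P\Pi$, we have for all
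$\phi,\phi',h\in\R^{n-1}$
\begin{align}
\|\Pi(\phi)-\Pi(\phi')\|+\|\phi-\phi'\|&\le K\|F(\phi)-F(\phi')\|,
 \label{eq:global}\\
\|\D\Pi(\phi)h\|+\|h\|&\le K\|\D F(\phi)h\|. \label{eq:local}
\end{align}
\end{lemma}

The proof is in Appendix~\ref{app:clear}. For existence, we divide the drivers
among the origins so as to minimize the total imbalance. The rest comes from
Lemma~\ref{lem:sign}, because finite and infinitesimal moves between clearing
pairs are both admissible.

\section{Iterative Network Pricing}

We now recall the mechanism and prove that it converges. Time is indexed by
$t=0,1,\dots$, and the two assumptions of \citet{YM} are in force:
\begin{enumerate}[label=(A\arabic*)]
\item Neither the economy nor the phantom demand changes with $t$.
\item After posting $\phi^{(t)}$, the platform sees the clearing multipliers
 $\pi^{(t)}$, the outcome, and the slopes of demand at the resulting prices.
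\end{enumerate}
By Lemma~\ref{lem:clear}, the platform therefore knows $\Pi$ and $\D\Pi$ at every
point it has posted.

\subsection{The Mechanism and Its Convergence}

\paragraph{The Direction.}
The mechanism moves along the vector $\delta=\delta(\phi)$ that equalizes the
linearized multipliers:
\begin{equation}\label{eq:direction}
\Pi(\phi)+\D\Pi(\phi)\delta=\xi\one\qquad\text{for some }\xi\in\R.
\end{equation}
This square system in $(\delta,\xi)$ has a unique solution. Indeed, if
$\D\Pi(\phi)h=\xi\one$, then $\D F(\phi)h=0$, so $h=0$ by \eqref{eq:local} and
hence $\xi=0$. Applying $P$ to \eqref{eq:direction} and then using
\eqref{eq:local} gives
\begin{equation}\label{eq:newton}
\D F(\phi)\delta=-F(\phi),\qquad
\|\D\Pi(\phi)\delta\|+\|\delta\|\le K\|F(\phi)\|.
\end{equation}

\paragraph{The Stepsize.}
Given $\tau>0$, the first stepsize tried from $\phi$ is
\[
\alpha_0(\phi)=\min\bigl\{1,\ \tau/\|\D\Pi(\phi)\delta(\phi)\|_\infty\bigr\},
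\]
where $\tau/0=\infty$. Progress is measured by $f=\|F\|^2$, which vanishes exactly
when all multipliers are equal.

\begin{definition}[INP; {\citealp[Definition~4]{YM}}]
Fix $\tau>0$ and $\beta,\sigma\in(0,1)$, and post $\phi^{(0)}=0$. The mechanism
keeps a \emph{base} $\psi$ and a stepsize $\alpha$, initially $0$ and
$\alpha_0(0)$. At each time $t\ge1$, it posts
$\phi^{(t)}=\psi+\alpha\delta(\psi)$ and tests whether
\[
f(\phi^{(t)})<f(\psi)+\sigma\alpha\,\nabla f(\psi)^{\mathsf T}\delta(\psi).
\]
If so, it replaces $\psi$ by $\phi^{(t)}$ and $\alpha$ by $\alpha_0(\phi^{(t)})$.
If not, it keeps $\psi$ and replaces $\alpha$ by $\beta\alpha$.
\end{definition}

The base is the point that Yu and Ma denote by $\phi^{(t')}$. The following is
their Theorem~2, with a rate added.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2). In every economy, exactly one $\phi^\star$ has equal
multipliers, say $\Pi(\phi^\star)=\omega^\star\one$. Under INP,
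$\phi^{(t)}\to\phi^\star$ at a geometric rate, $\pi^{(t)}\to\omega^\star\one$, and
the outcomes converge to the market-clearing outcome $(x^\star,y^\star,p^\star)$
at $\phi^\star$. Every feasible $(x,y)$ satisfies
\[
W(x,y)-W(x^\star,y^\star)\le m\max\{0,-\omega^\star\}+\sum_{i,j}e_{i,j}.
\]
\end{theorem}

The idea is that, to first order, a step of size $\alpha$ multiplies $F$ by
$1-\alpha$. Inequality \eqref{eq:global} confines the bases to a compact set,
where this approximation is uniform. It also converts the decay of $F$ into
convergence of the adjustments.

\begin{proof}
By \eqref{eq:global}, $F$ has at most one zero. If a base is ever a zero of $F$,
then $\delta=0$ there by \eqref{eq:newton}, the mechanism posts that base forever,
and only Step~3 is needed. In Steps~1 and~2 we may thus assume that $f>0$ at every
base.

By \eqref{eq:newton}, $\nabla f^{\mathsf T}\delta=2F^{\mathsf T}\D F\,\delta=-2f$,
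so the test reads
\begin{equation}\label{eq:test}
f(\psi+\alpha\delta(\psi))<(1-2\sigma\alpha)f(\psi).
\end{equation}
All bases therefore lie in $\cS=\{\phi:\|F(\phi)\|\le R\}$, where $R=\|F(0)\|>0$.
This set is closed, and it is bounded by \eqref{eq:global} with $\phi'=0$.

\medskip\noindent\emph{Step 1: short steps pass the test.}
Since $\D F$ is uniformly continuous on a compact neighborhood of $\cS$, there is
an $\eta>0$ such that
\[
\|F(\psi+h)-F(\psi)-\D F(\psi)h\|\le\frac{1-\sigma}{2K}\,\|h\|
\qquad\text{for }\psi\in\cS,\ \|h\|\le\eta .
\]
Put $\bar\alpha=\min\{1-\sigma,\ \eta/(KR),\ \tau/(KR)\}$. Let $\psi$ be a base,
let $0<\alpha\le\bar\alpha$, and take $h=\alpha\delta(\psi)$. By
\eqref{eq:newton}, $\D F(\psi)h=-\alpha F(\psi)$ and
$\|h\|\le\alpha K\|F(\psi)\|\le\eta$. Hence
\[
\frac{f(\psi+h)}{f(\psi)}
\le\Bigl(1-\alpha+\frac{1-\sigma}{2}\,\alpha\Bigr)^2
<1-(1+\sigma)\alpha+\alpha^2\le1-2\sigma\alpha,
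\]
which is \eqref{eq:test}.

\medskip\noindent\emph{Step 2: convergence.}
By \eqref{eq:newton}, the first stepsize tried from any base lies in
$[\bar\alpha,1]$. Fix an integer $N$ with $\beta^{N-1}\le\bar\alpha$. By Step~1,
each base is replaced within $N$ trials, by a step of size at least
$\beta\bar\alpha$. The base $\psi^{(t)}$ used at time $t$ therefore satisfies
\[
f(\psi^{(t)})\le R^2\,(1-2\sigma\beta\bar\alpha)^{\lfloor(t-1)/N\rfloor}.
\]
So the minimum of $f$ on the compact set $\cS$ is zero. Let $\phi^\star$ attain
it. By \eqref{eq:global} and \eqref{eq:newton},
\[
\|\phi^{(t)}-\phi^\star\|
\le\|\psi^{(t)}-\phi^\star\|+\|\delta(\psi^{(t)})\|
\le2K\|F(\psi^{(t)})\|,
\]
which tends to zero geometrically. Multipliers, prices and flows are continuous in
$\phi$, so they converge as well.

\medskip\noindent\emph{Step 3: welfare.}
Each $v_{i,j}$ is decreasing and equals $p^\star_{i,j}\ge0$ at $x^\star_{i,j}$.
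For feasible $(x,y)$, it follows that
\[
\int_{x^\star_{i,j}}^{x_{i,j}}v_{i,j}(s)\,ds
\le p^\star_{i,j}(x_{i,j}-x^\star_{i,j})
\le p^\star_{i,j}(y_{i,j}-y^\star_{i,j})+e_{i,j},
\]
where we used $x_{i,j}\le y_{i,j}$ and
$y^\star_{i,j}-x^\star_{i,j}=\tilde q_{i,j}(p^\star_{i,j})$. Summing over trips,
and applying \eqref{eq:price} and \eqref{eq:balance} to the balanced flow
$y-y^\star$, we get
\begin{align*}
W(x,y)-W(x^\star,y^\star)-\sum_{i,j}e_{i,j}
&\le\sum_{i,j}(p^\star_{i,j}-c_{i,j})(y_{i,j}-y^\star_{i,j})\\
&=\omega^\star\Bigl(\sum_{i,j}d_{i,j}y_{i,j}-m\Bigr).
\end{align*}
The last factor lies in $[-m,0]$, so the right side is at most
$m\max\{0,-\omega^\star\}$.
\end{proof}

\subsection{Discussions}\label{sec:discussion}

\paragraph{An Error Bound Free of Demand.}
Taking $\phi'=\phi^\star$ in \eqref{eq:global} shows that every clearing pair
satisfies
\[
\|\pi-\omega^\star\one\|+\|\phi-\phi^\star\|\le K\|P\pi\| .
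\]
The spread on the right is observed, and $K$ does not depend on demand, costs or
supply. We make no claim that $K$ is small. The rate in Theorem~\ref{thm:main}
does depend on demand, through $R$ and $\eta$.

\paragraph{Phantom Demand That Does Not Vanish.}
Condition (III) can be dropped from Theorem~\ref{thm:main} if (A2) is read as
postulating that the market clears at each posted $\phi^{(t)}$. Let $\Omega$ be
the set of adjustments at which the market can clear. Parts (b) and (c) of
Appendix~\ref{app:clear} do not use (III). They show that $\Omega$ is open and
that Lemma~\ref{lem:clear} holds on $\Omega$. The clearing pairs with
$\|P\pi\|\le R$ form a closed set, which is bounded by \eqref{eq:global}. Its
projection $\cS$ is thus a compact subset of $\Omega$, and Steps~1--3 apply as
written.

\section{Conclusion}

We have reproved the convergence and welfare guarantees of iterative network
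pricing from the signs of price and flow changes. Applied to infinitesimal changes,
the sign inequality defines and bounds the Newton step. Applied to finite changes,
it bounds the iterates and identifies their limit. What remains is a first-order
estimate, which also shows that convergence is geometric.

\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:sign}}\label{app:sign}

\begin{proof}
(i) Let $h=0$. Then some neutral flow $z$ has
$\operatorname{sign}z_{i,j}=\operatorname{sign}u_i$ on every trip. Suppose that
$J=\{i:u_i>0\}$ is not empty. If $J=\cL$, then $\sum_{i,j}d_{i,j}z_{i,j}>0$,
contrary to neutrality. Otherwise $z$ is positive on the trips leaving $J$ and
non-positive on those entering $J$, contrary to balance. Hence $u\le0$. The same
argument for $-u$ and $-z$ gives $u=0$.

\medskip
(ii) Neutral flows have finitely many sign patterns. For each pattern, fix one
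neutral flow with that pattern, scaled so that its non-zero entries have absolute
value at least $1$. Let $C$ be the largest value of $\sum_{i,j}d_{i,j}|z_{i,j}|$
among these representatives. It depends only on the durations.

Given an admissible $(u,h)$, let $z$ be the representative with the signs of the
price change $a$ in \eqref{eq:a}. Then
\[
\sum_{i,j}|a_{i,j}|\le\sum_{i,j}z_{i,j}a_{i,j}
=\sum_{i,j}z_{i,j}d_{i,j}(u_i-\bar u)\le C\|Pu\|,
\]
where the equality uses \eqref{eq:balance} and $\sum_{i,j}d_{i,j}z_{i,j}=0$.
Finally, $u_i=a_{i,i}/d_{i,i}$ and $h_i=a_{i,n}-d_{i,n}u_i$. So $\|u\|+\|h\|$ is
at most $\sum_{i,j}|a_{i,j}|$ times a constant that depends only on the durations.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:clear}}\label{app:clear}

\begin{proof}
\emph{(a) Existence.}
Fix $\phi$. The amount of drivers on trips from origin $i$ is
$s_i=\sum_jd_{i,j}\hat q_{i,j}(p_{i,j})$, a continuous and strictly decreasing
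function of $\pi_i$ alone. At the smallest $\pi_i$ that keeps all prices from $i$
non-negative, one of them is zero, so $s_i>m$ by (II). As $\pi_i\to\infty$, we
have $s_i\to0$ by (III). Thus each $s_i\in(0,m]$ determines a multiplier $\pi_i$
and positive flows $y_{i,j}(s_i)$. Set $y_{i,j}(0)=0$. Each $y_{i,j}$ is then
strictly increasing and continuous on $[0,m]$; continuity at $0$ holds because
$d_{i,j}y_{i,j}(s_i)\le s_i$.

Choose $s$ in the simplex $\{s\ge0:\sum_is_i=m\}$ to minimize $\sum_k|b_k|$, where
$b_k=b_k(y(s))$. Suppose that the minimum is positive. Then $b_i>0>b_j$ for some
$i$ and $j$, and in particular $s_i>0$. Move a small amount from $s_i$ to $s_j$,
so that $b_i$ and $b_j$ keep their signs. Say the total flow from $i$ to other
locations falls by $A$, and the total flow from $j$ to other locations rises by
$B$. Then
\begin{itemize}
\item $|b_i|$ falls by more than $A$, since the inflow $y_{j,i}$ also rises;
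\item $|b_j|$ falls by more than $B$, since the inflow $y_{i,j}$ also falls;
\item the remaining $|b_k|$ rise by at most $A+B$ in total.
\end{itemize}
This contradicts minimality, so $y(s)$ is balanced. Some origin has $s_j>0$ and
sends positive flow to every location. By balance, every $s_i$ is then positive,
and the corresponding multipliers clear the market.

\medskip\noindent\emph{(b) Finite changes.}
Let $(\pi,\phi)$ and $(\pi',\phi')$ clear the market, with prices $p,p'$ and
driver flows $y,y'$. The flow $y'-y$ is neutral. It has the signs of $p-p'$,
because each $\hat q_{i,j}$ is strictly decreasing. So $(\pi-\pi',\phi-\phi')$ is
admissible. Lemma~\ref{lem:sign}(i) gives the uniqueness of $\Pi(\phi)$, and
Lemma~\ref{lem:sign}(ii) gives \eqref{eq:global}.

\medskip\noindent\emph{(c) Infinitesimal changes.}
Clearing prices are strictly positive, by (II) and $d_{i,j}y_{i,j}\le m$. The
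clearing pairs are therefore the zeros of the continuously differentiable map
\[
g(\pi,\phi)=\Bigl(b_1(y),\dots,b_{n-1}(y),\ \sum_{i,j}d_{i,j}y_{i,j}-m\Bigr),
\qquad y_{i,j}=\hat q_{i,j}(p_{i,j}),
\]
on the open set where all prices are positive. By the chain rule, the derivative
of $g$ in a direction $(u,h)$ vanishes exactly when the flow
\[
z_{i,j}=-\hat q'_{i,j}(p_{i,j})\,a_{i,j}
\]
is neutral. This flow has the signs of $a$, so every such direction is admissible.

By Lemma~\ref{lem:sign}(i), the $n\times n$ matrix $\D_\pi g$ has trivial kernel.
The implicit function theorem and uniqueness now show that $\Pi$ is continuously
differentiable, and that $\D\Pi(\phi)h$ is the unique $u$ for which $z$ is
neutral. That linear system involves only the durations and the slopes. Moreover,
$(\D\Pi(\phi)h,h)$ is admissible, so Lemma~\ref{lem:sign}(ii) gives
\eqref{eq:local}.
\end{proof}

\end{document}
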